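\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\mg}{\mathrm{mag}}
\newcommand{\Qr}{Q_{\mathrm{red}}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[A short derivation of a magnetoelastic plate model]{A short derivation of the linearized von K\'arm\'an model for magnetoelastic plates}
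\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{magnetoelasticity, Eulerian-Lagrangian energies, dimension reduction, $\Gamma$-convergence}

\begin{document}

\begin{abstract}
Bresciani and Kru\v{z}\'ik computed the $\Gamma$-limit of the energy of a thin compressible magnetoelastic plate whose magnetization is defined on the deformed set. We give a short proof of their theorem. The saturation constraint makes the Eulerian magnetization the push-forward of a field of unit vectors, and this turns weak compactness into strong compactness. The elastic part is reduced to linear plate theory by one estimate on the linear strain. The proof covers every scaling exponent $\beta>4$, whereas the original one requires $\beta>6\vee p$, with $p>3$ the integrability exponent of the deformations. The convergence of almost minimizers and of quasistatic evolutions follows in the same range.
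\end{abstract}
\maketitle

\section{Introduction}

A magnetoelastic body changes shape when it is magnetized, and its magnetization reacts to mechanical loads. In Brown's theory \cite{Brown}, the deformation is a function on the reference configuration, while the magnetization is a function on the deformed one. The domain of one unknown thus depends on the other. For thin bodies there is a further difficulty: these domains collapse, and the deflection has to be compared with the thickness.

Reduced models are known for rigid magnetic films \cite{GJ}, for linearly magnetoelastic plates \cite{KSZa}, and for membranes made of non-simple materials \cite{DKPS}. For nonlinear plates at low energy, Bresciani \cite{B} treated incompressible materials, and Bresciani and Kru\v{z}\'ik \cite{BK} treated compressible ones. The compactness method of these two papers was later used for linearization on a fixed domain \cite{AKM} and for incompressible shallow shells \cite{TU}.

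The model of \cite{BK} concerns a clamped plate $\Omega_h=S\times(-h/2,h/2)$, with deformation $\phi\in W^{1,p}$, $p>3$, and magnetization $m$ satisfying $|m\circ\phi|\det\nabla\phi=1$. Its energy is
\begin{equation}\label{energy}
\frac1{h^{\beta+1}}\int_{\Omega_h}W_h(\nabla\phi,m\circ\phi)+\frac1h\int_{\phi(\Omega_h)}|\nabla m|^2+\frac1{2h}\int_{\R^3}|\nabla\psi_m|^2 ,
\end{equation}
the sum of an elastic, an exchange and a magnetostatic term. The main theorem of that paper, \cite[Theorem 3.1]{BK}, gives compactness and identifies the $\Gamma$-limit when $\beta>6\vee p$. Its hardest step is the strong convergence of the compositions $m\circ\phi$. This is proved in \cite[Proposition 3.7]{BK} by extending the magnetizations, approximating them with Lipschitz maps, and estimating the exceptional sets. A rate for the uniform convergence of the deformations is needed, and the restriction on $\beta$ arises in obtaining it.

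Our main result, Theorem \ref{main}, is the same statement for all $\beta>4$, that is, in the whole linearized von K\'arm\'an regime. To our knowledge, the range $4<\beta\le6\vee p$ is new. The proof rests on two observations.

First, the compositions need not be estimated at all. After rescaling, the Eulerian magnetization $\mu_h$ is the push-forward of the unit vector field $z_h=(m\circ\phi)\det\nabla\phi$, and $|\mu_h|$ is the push-forward of the constant $1$. Hence $z_h$ and $\mu_h$ have the same weak limit. By Rellich's theorem for $\mu_h$, this limit has unit length, so both sequences converge strongly. It suffices that the deformations approach the identity within $o(h)$, and this follows from Morrey's inequality.

Second, a clamped deformation extends by the identity to an infinite slab. There the rigidity estimate bounds the \emph{linear} strain directly, and Korn's inequality does the rest. This replaces the $L^p$ rigidity estimate, the analysis of rotations at the boundary, and the results on plate compactness and limiting strains that \cite{BK} imports from \cite{FJM2}. In addition, our recovery sequence needs no approximation of sphere-valued maps.

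Several ingredients have precedents. The closest to the first observation is due to Kru\v{z}\'ik, Stefanelli and Zeman \cite[Remark 2.2]{KSZe}. For incompressible bodies, they deduce the strong convergence of compositions from that of the Eulerian fields, through a change of variables and convergence of norms. For compressible bodies of fixed size, compositions are studied in \cite{BDK,B2}, and by the chain rule, under a stronger bound on the Jacobian, in \cite{CDDR}. That the magnetization transforms as a density is noted in \cite{AKM}. The use of interior subsets of the deformed plate comes from \cite{B}. The mollification in Lemma \ref{strain} and the recovery ansatz come from \cite{FJM2}, and bounding the linear strain is in the spirit of \cite{DNP}. The passage to Kirchhoff--Love displacements is classical \cite{C}, as is the Fourier representation of the stray field (see, e.g., \cite{KS}).

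Section \ref{sec2} contains the model and the standard tools we use. Theorem \ref{main} is proved in Subsection \ref{sec31}. The other three theorems of \cite{BK} are then deduced for $\beta>4$: the one on almost minimizers in Subsection \ref{sec32}, and the two on quasistatic evolutions in Section \ref{sec4}. We do not discuss the other boundary conditions and dissipations sketched in \cite{BK}.

\subsection*{Notation}
We write $I=(-1/2,1/2)$, $x=(x',x_3)$ and $\nabla_h=(\nabla',h^{-1}\partial_3)$. The first two components of a vector $\zeta$ form $\zeta'$, and the upper left $2\times2$ block of a matrix $A$ is $A''$. Matrices carry the Frobenius norm, and $d(A)=\dist(A,SO(3))$. We set $\overline f(x')=\int_If(x',x_3)\,dx_3$, and regard functions of $x'$ also as functions of $x$. The thickness $h\le1$ is small and tends to zero. Constants $C$ do not depend on it.

\section{Basic setting}\label{sec2}

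\subsection{The static model}
Let $S\subset\R^2$ be a bounded connected Lipschitz domain. Fix $p>3$ and $\beta>4$, and put
\[
\eps=h^{\beta/2},\qquad\text{so that}\qquad \eps/h^2\to0 .
\]
For $F\in\R^{3\times3}_+$ and $\lambda\in\R^3$ such that $z=(\det F)\lambda$ is a unit vector, the elastic density is
\[
W_h(F,\lambda)=\Phi\big((\Id+c_hz\otimes z)^{-1}F\big),\qquad c_h>0,\quad c_h/\eps\to c_0\in(0,\infty).
\]
The function $\Phi\colon\R^{3\times3}_+\to[0,\infty)$ is continuous, and of class $C^2$ near $SO(3)$. It satisfies $\Phi(\Id)=0$ and $\Phi(R\Xi)=\Phi(\Xi)$ for $R\in SO(3)$. Moreover, for some $C_0,C_1,C_2>0$ and $a\ge1$,
\begin{equation}\label{growth}
\Phi(\Xi)\ge C_0\,\big(d(\Xi)^2\vee d(\Xi)^p\big),\qquad \Phi(\Xi)\ge C_1(\det\Xi)^{-a}-C_2 .
\end{equation}
The form $Q=D^2\Phi(\Id)$ is positive definite on symmetric matrices, because $d(\Id+X)=|X|$ for small symmetric $X$. For symmetric $\Sigma\in\R^{2\times2}$, let
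\begin{equation}\label{Qred}
\Qr(\Sigma)=\min\{Q(X):X\in\R^{3\times3}\text{ symmetric},\ X''=\Sigma\}.
\end{equation}
The minimizer depends linearly on $\Sigma$, so $\Qr$ is a positive definite quadratic form.

\subsection{Change of variables and rescaling}
Let $\Omega=S\times I$ and $\pi_h=\operatorname{diag}(1,1,h)$, viewed both as a matrix and as a map. We pass to $y=\phi\circ\pi_h$. The class $\Q_h$ consists of the pairs $q=(y,m)$ such that:
\begin{itemize}
\item $y\in W^{1,p}(\Omega;\R^3)\cap C^0(\overline\Omega;\R^3)$ is injective outside a null set, $\det\nabla y>0$ a.e., and $y=\pi_h$ on $\partial S\times I$;
\item $m\in W^{1,2}(\Omega^y;\R^3)$ and $|m\circ y|\det\nabla_hy=1$ a.e.\ in $\Omega$.
\end{itemize}
Here $\Omega^y=y(\Omega)\setminus y(\partial\Omega)$, which is an open set \cite[Lemma 2.1]{BDK}. The energy \eqref{energy} becomes $E_h=E_h^\el+E_h^\exc+E_h^\mg$, where
\[
E_h^\el(q)=\frac1{\eps^2}\int_\Omega W_h(\nabla_hy,m\circ y),\quad E_h^\exc(q)=\frac1h\int_{\Omega^y}|\nabla m|^2,\quad E_h^\mg(q)=\frac1{2h}\int_{\R^3}|\nabla\psi_m|^2,
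\]
and $\nabla\psi_m\in L^2(\R^3;\R^3)$ is determined by $\Delta\psi_m=\operatorname{div}(\chi_{\Omega^y}m)$ in $\R^3$.

We always extend $y$ by $\pi_h$ to the slab $\R^2\times I$. By the boundary condition, the extension is locally in $W^{1,p}$. With a state $q$ we associate
\begin{gather*}
F=\nabla_hy,\qquad J=\det F,\qquad G=\eps^{-1}\sym(F-\Id),\qquad U=\eps^{-1}\pi_h(y-\pi_h),\\
Y=\pi_h^{-1}\circ y,\qquad z=J\,m\circ y,\qquad \mu=(\chi_{\Omega^y}m)\circ\pi_h .
\end{gather*}
For a sequence $(q_h)$, these quantities carry the index $h$. Note that $|z|=1$ and
\begin{equation}\label{symU}
\sym\nabla U=\pi_hG\pi_h .
\end{equation}

Let $\Xi=(\Id+c_hz\otimes z)^{-1}F$. Then $|F-\Xi|\le c_h|\Xi|$ and $J=(1+c_h)\det\Xi$. Hence \eqref{growth} gives, pointwise in $\Omega$,
\begin{equation}\label{pointwise}
d(F)^2+d(F)^p\le C\big(\Phi(\Xi)+\eps^2\big),\qquad 1/J\le C\big(\Phi(\Xi)+1\big).
\end{equation}
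Recall that $\int_\Omega\Phi(\Xi)=\eps^2E_h^\el(q)$.

Besides the Sobolev embedding and trace theorems and Brouwer's fixed point theorem, we use three standard results.

\emph{Rigidity} \cite[Theorem 3.1]{FJM1}. Let $O\subset\R^3$ be a bounded Lipschitz domain. For every $\phi\in W^{1,2}(O;\R^3)$ there is $R\in SO(3)$ with $\|\nabla\phi-R\|_{L^2(O)}\le C\|d(\nabla\phi)\|_{L^2(O)}$. The constant is unchanged if $O$ is translated or dilated.

\emph{Korn's inequality} \cite{C}. If $U\in W^{1,2}(\Omega;\R^3)$ vanishes on $\partial S\times I$, then $\|U\|_{W^{1,2}}\le C\|\sym\nabla U\|_{L^2}$.

\emph{Area formula} \cite{MM}. Continuous $W^{1,p}$ maps with $p>3$ send null sets to null sets and satisfy the area formula. For an admissible state we have $\det\nabla Y=J$, and the formula reads $\int_{\pi_h^{-1}(\Omega^y)}g=\int_\Omega(g\circ Y)J$ for $g$ nonnegative or integrable.

Since $(\mu\circ Y)J=z$, the area formula gives, for $\varphi\in C_c(\R^3)$,
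\begin{equation}\label{push}
\int_{\R^3}\mu\,\varphi=\int_\Omega z\,\varphi(Y),\qquad \int_{\R^3}|\mu|\,\varphi=\int_\Omega\varphi(Y),\qquad\int_{\R^3}|\mu|^2=\int_\Omega\frac1J .
\end{equation}

\section{Static setting}

\subsection{Static $\Gamma$-convergence}\label{sec31}
The averaged displacements of a state $q_h\in\Q_h$ are
\[
u_h=\overline{U_h'}=\frac1{h^{\beta/2}}\int_I(y_h'-x')\,dx_3,\qquad v_h=\overline{U_h^3}=\frac1{h^{\beta/2-1}}\int_Iy_h^3\,dx_3 .
\]
Let $\Q_0=W^{1,2}_0(S;\R^2)\times W^{2,2}_0(S)\times W^{1,2}(S;\Sph)$. For $q_0=(u,v,\zeta)\in\Q_0$, we write $q_h\to q_0$ if
\[
u_h\wk u\text{ in }W^{1,2}(S;\R^2),\qquad v_h\to v\text{ in }W^{1,2}(S),\qquad z_h\to\zeta\text{ in }L^1(\Omega;\R^3).
\]
The limit energy is
\[
E_0(q_0)=\frac12\int_S\Qr(\sym\nabla'u-c_0\zeta'\otimes\zeta')+\frac1{24}\int_S\Qr((\nabla')^2v)+\int_S|\nabla'\zeta|^2+\frac12\int_S|\zeta^3|^2 .
\]
As $\int_Ix_3=0$ and $\int_Ix_3^2=1/12$, its first two terms add up to
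\begin{equation}\label{E0el}
E_0^\el(q_0)=\frac12\int_\Omega\Qr\big(\sym\nabla'u-x_3(\nabla')^2v-c_0\zeta'\otimes\zeta'\big).
\end{equation}

\begin{theorem}[Static $\Gamma$-convergence]\label{main}
Let $p>3$ and $\beta>4$, and let $W_h$ be as in Section \ref{sec2}.
\begin{enumerate}
\item[(i)] \textbf{Compactness and lower bound.} If $q_h\in\Q_h$ and $\sup_hE_h(q_h)<\infty$, then a subsequence satisfies $q_h\to q_0$ for some $q_0\in\Q_0$. Along any such subsequence, $E_0(q_0)\le\liminf E_h(q_h)$.
\item[(ii)] \textbf{Optimality of the lower bound.} For every $q_0=(u,v,\zeta)\in\Q_0$ there are $q_h\in\Q_h$ such that $q_h\to q_0$, $u_h\to u$ strongly in $W^{1,2}(S;\R^2)$, and $E_h(q_h)\to E_0(q_0)$.
\end{enumerate}
\end{theorem}

\subsubsection{Compactness}
The following lemma is the only place where rigidity is used.

\begin{lemma}[Bound on the linear strain]\label{strain}
Let $q\in\Q_h$ and $\kappa=1+E_h^\el(q)^{1/2}<\infty$. Then, with $C$ independent of $q$,
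\[
\|F-\Id\|_{L^2(\Omega)}\le C\kappa\,\frac\eps h,\qquad \|U\|_{W^{1,2}(\Omega)}+\|G\|_{L^2(\Omega)}\le C\Big(\kappa+\frac\eps{h^2}\kappa^2\Big).
\]
\end{lemma}

\begin{proof}
Let $A=\rho_h*\overline F$, where $\rho_h$ is a standard mollifier supported in the disc $B_h(0)\subset\R^2$. For $x'\in h\mathbb Z^2$, apply the rigidity estimate to $y\circ\pi_h^{-1}$ on $B_{2h}(x')\times hI$, which is a translated dilate of a fixed cylinder. Let $R$ be the resulting rotation. Since $A-R=\rho_h*(\overline F-R)$ and $\nabla'A=(\nabla'\rho_h)*(\overline F-R)$,
\[
\int_{B_h(x')\times I}\big(|F-R|^2+|A-R|^2+h^2|\nabla'A|^2\big)\le C\int_{B_{2h}(x')\times I}|F-R|^2\le C\int_{B_{2h}(x')\times I}d(F)^2 .
\]
The smaller discs cover $\R^2$ and the larger ones have bounded overlap. Summing and using \eqref{pointwise}, we get
\[
\|F-A\|_{L^2}+\|d(A)\|_{L^2}+h\|\nabla'A\|_{L^2}\le C\kappa\eps .
\]
As $A-\Id$ is supported in a fixed disc, Sobolev's inequality gives $\|A-\Id\|_{L^2}+\|A-\Id\|_{L^4}\le C\kappa\eps/h$. The first claim follows.

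At a given point, let $R$ now be a rotation nearest to $A$. Then $|R-\Id|\le2|A-\Id|$ and $\sym(R-\Id)=-\frac12(R-\Id)^\top(R-\Id)$. Therefore
\[
\eps|G|\le|F-A|+d(A)+2|A-\Id|^2 ,
\]
which proves the bound on $G$. The bound on $U$ follows from \eqref{symU} and Korn's inequality.
\end{proof}

\begin{proposition}[Compactness of deformations]\label{def}
If $\sup_hE_h^\el(q_h)<\infty$, then
\begin{equation}\label{unif}
Y_h\to\id\ \text{ uniformly on }\overline\Omega,\qquad\int_\Omega\frac1{J_h}\to|\Omega| .
\end{equation}
Moreover, there are $u\in W_0^{1,2}(S;\R^2)$ and $v\in W^{2,2}_0(S)$ such that, along a subsequence, $u_h\wk u$ and $v_h\to v$ in $W^{1,2}$, and $G_h\wk G$ in $L^2$ with
\begin{equation}\label{KL}
G''=\sym\nabla'u-x_3(\nabla')^2v .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1 (Proof of \eqref{unif}).} For $2\le r\le p$ we have $|F-\Id|^r\le C(|F-\Id|^2+d(F)^p)$, as one sees by treating bounded and large $F$ separately. By Lemma \ref{strain} and \eqref{pointwise}, the map $w_h=y_h-\pi_h$ therefore satisfies
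\begin{equation}\label{Lr}
\int_\Omega|\nabla_hw_h|^r\le Ch^{\beta-2}.
\end{equation}
Choose $2<r<\min\{p,\beta-2\}$ and apply Morrey's inequality to $\overline{w}_h\in W_0^{1,r}(S;\R^3)$. Apply it also, with exponent $p$, to $w_h\circ\pi_h^{-1}$ on the cubes of side $h$ in $\R^2\times hI$. This gives, respectively,
\[
\|\overline{w}_h\|_\infty\le Ch^{(\beta-2)/r}=o(h),\qquad \|w_h-\overline{w}_h\|_\infty\le Ch^{1-3/p}h^{(\beta-1)/p}=Ch^{1+(\beta-4)/p}=o(h).
\]
Thus $\|Y_h-\id\|_\infty\le\|w_h\|_\infty/h\to0$. Next, $J_h\to1$ in measure by \eqref{Lr}. The sequence $(1/J_h)$ is equi-integrable by \eqref{pointwise}, since $\Phi(\Xi_h)\to0$ in $L^1(\Omega)$. Vitali's theorem completes the proof of \eqref{unif}.

\textbf{Step 2 (Limit displacement).} By Lemma \ref{strain}, a subsequence satisfies $G_h\wk G$ in $L^2$ and $U_h\wk U$ in $W^{1,2}(\R^2\times I;\R^3)$, with $U=0$ outside $\Omega$. By \eqref{symU}, the third column of $\sym\nabla U$ vanishes and $\sym\nabla'U'=G''$. Hence $U^3=v(x')$ and $U'=u(x')-x_3\nabla'v(x')$, which gives \eqref{KL}. The functions $v$, $u=\overline{U'}$ and $\nabla'v=-12\,\overline{x_3U'}$ lie in $W^{1,2}(\R^2)$ and vanish outside the Lipschitz domain $S$. So $u\in W^{1,2}_0$ and $v\in W^{2,2}_0$.

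Averaging gives $u_h\wk u$ and $v_h\wk v$ in $W^{1,2}$. Finally, by \eqref{symU}, for $i=1,2$,
\[
\partial_iv_h=2h\,\overline{(G_h)_{i3}}-U_h^i(\cdot,\tfrac12)+U_h^i(\cdot,-\tfrac12).
\]
The right-hand side converges strongly in $L^2(S)$, because the trace operator is compact.
\end{proof}

\begin{remark}
In the range $\beta>6$ of \cite{BK}, the uniform convergence is immediate. For $r=\min\{p,4\}$, estimate \eqref{Lr} gives $\|\nabla Y_h-\Id\|^r_{L^r}\le Ch^{\beta-6}$, and $r>3$.
\end{remark}

We turn to the magnetizations. Since $|z_h|=1$, the weak convergence assumed below always holds along a subsequence.

\begin{proposition}[Compactness of magnetizations]\label{mag}
Suppose that $E_h^\el(q_h)+E_h^\exc(q_h)\le C$ and that $z_h\wk\zeta$ in $L^2(\Omega;\R^3)$. Then $\zeta\in W^{1,2}(S;\Sph)$ and
\[
z_h\to\zeta\text{ in }L^2(\Omega;\R^3),\qquad\mu_h\to\chi_\Omega\zeta\text{ in }L^2(\R^3;\R^3),\qquad\int_S|\nabla'\zeta|^2\le\liminf E_h^\exc(q_h).
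\]
\end{proposition}

\begin{proof}
By \eqref{unif}, we can pass to the limit in the three identities \eqref{push}. This yields
\begin{equation}\label{weak}
\mu_h\wk\chi_\Omega\zeta\quad\text{and}\quad|\mu_h|\wk\chi_\Omega\quad\text{in }L^2(\R^3),\qquad\|\mu_h\|_{L^2}^2\to|\Omega| .
\end{equation}

Let $O\Subset\Omega$ be open, and let $h$ be so small that $\eta_h=\|Y_h-\id\|_\infty<\dist(O,\partial\Omega)$. If $\xi\in O$, then $\xi\notin Y_h(\partial\Omega)$. Also $\xi\in Y_h(\Omega)$, because $x\mapsto\xi+x-Y_h(x)$ maps the closed ball of centre $\xi$ and radius $\eta_h$ into itself and so has a fixed point. Thus $\pi_h(O)\subset\Omega^{y_h}$, so that $\mu_h\in W^{1,2}(O;\R^3)$ and
\[
\int_O|\nabla_h\mu_h|^2\le E_h^\exc(q_h)\le C .
\]
As $O$ is arbitrary, we obtain $\partial_3\zeta=0$ and the stated bound on $\nabla'\zeta$. By Rellich's theorem, $\mu_h\to\zeta$ in $L^2_{\rm loc}(\Omega)$. The second limit in \eqref{weak} then forces $|\zeta|=1$.

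It follows that $\|z_h\|_{L^2}=\|\zeta\|_{L^2(\Omega)}$ and $\|\mu_h\|_{L^2}\to\|\chi_\Omega\zeta\|_{L^2}$. Hence both weak convergences are strong.
\end{proof}

\subsubsection{Lower bound}
The next two results serve for the recovery sequence as well.

\begin{proposition}[Magnetostatic energy]\label{stray}
If $\mu_h\to\mu$ in $L^2(\R^3;\R^3)$, then $E_h^\mg(q_h)\to\frac12\int_{\R^3}|\mu^3|^2$.
\end{proposition}

\begin{proof}
The unitary Fourier transform of $\nabla\psi_m$ at $k$ is the projection onto $\R k$ of that of $\chi_{\Omega^y}m$. Rescaling the third variable, we find
\[
E_h^\mg(q_h)=\frac12\int_{\R^3}|n_h(k)\cdot\widehat{\mu}_h(k)|^2\,dk,\qquad n_h(k)=\frac{(hk',k_3)}{|(hk',k_3)|}.
\]
Since $|n_h|=1$, replacing $\widehat\mu_h$ by $\widehat\mu$ changes the integral by $o(1)$. Since $n_h\to\pm e_3$ a.e., dominated convergence and Plancherel's theorem give the claim.
\end{proof}

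\begin{lemma}[Linearization]\label{lin}
Let $(G_h)$ be bounded in $L^2(\Omega)$, and set $K_h=\{x\in\Omega:|F_h-\Id|^2\le\eps^{3/2}/h\}$. Then
\[
\frac1{\eps^2}\int_{K_h}W_h(F_h,m_h\circ y_h)=\frac12\int_{K_h}Q(G_h-c_0z_h\otimes z_h)+o(1).
\]
\end{lemma}

\begin{proof}
All the following expansions are uniform on $K_h$. There $|F_h-\Id|^2=o(\eps)$, because $\eps^{1/2}/h\to0$. Hence $\Xi_h=F_h-c_0\eps\,z_h\otimes z_h+o(\eps)$ and
\[
(\Xi_h^\top\Xi_h)^{1/2}=\Id+\sym(\Xi_h-\Id)+O(|\Xi_h-\Id|^2)=\Id+\eps X_h,\qquad X_h=G_h-c_0z_h\otimes z_h+o(1).
\]
We have $\eps X_h\to0$ uniformly. By frame indifference and Taylor's formula,
\[
\eps^{-2}\Phi(\Xi_h)=\eps^{-2}\Phi(\Id+\eps X_h)=\tfrac12Q(X_h)+o(1)|X_h|^2.
\]
Integrate, using that $\|X_h\|_{L^2(K_h)}$ is bounded.
\end{proof}

\begin{proposition}[Lower bound]\label{lower}
If $q_h\to q_0$ and $\sup_hE_h(q_h)<\infty$, then $E_0(q_0)\le\liminf E_h(q_h)$.
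\end{proposition}

\begin{proof}
Pass to a subsequence that realizes the lower limit and along which $G_h\wk G$ as in Proposition \ref{def}. Lemma \ref{strain} and Chebyshev's inequality give $|\Omega\setminus K_h|\le C\eps^{1/2}/h\to0$. Therefore
\[
\chi_{K_h}(G_h-c_0z_h\otimes z_h)\wk G-c_0\zeta\otimes\zeta\quad\text{in }L^2(\Omega).
\]
By Lemma \ref{lin}, the inequality $W_h\ge0$ and the convexity of $Q$,
\[
\liminf E_h^\el(q_h)\ge\frac12\int_\Omega Q(G-c_0\zeta\otimes\zeta)\ge E_0^\el(q_0).
\]
The last step uses \eqref{Qred}, \eqref{KL} and \eqref{E0el}. The two magnetic terms are covered by Propositions \ref{mag} and \ref{stray}.
\end{proof}

\subsubsection{Optimality of the lower bound}

\begin{proposition}[Recovery sequences]\label{rec}
For every $q_0=(u,v,\zeta)\in\Q_0$ there are $q_h\in\Q_h$ with $z_h=\zeta$, $(u_h,v_h)\to(u,v)$ strongly in $W^{1,2}$, and $E_h(q_h)\to E_0(q_0)$.
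\end{proposition}

\begin{proof}
The map $\zeta\in W^{1,2}(S;\Sph)$ stays fixed throughout. For $b\in L^2(\Omega;\R^3)$, set
\[
G(u,v,b)=\begin{pmatrix}\sym\nabla'u-x_3(\nabla')^2v&0\\0&0\end{pmatrix}+b\otimes e_3+e_3\otimes b,\qquad \mathcal E(u,v,b)=\frac12\int_\Omega Q\big(G(u,v,b)-c_0\zeta\otimes\zeta\big).
\]

\textbf{Step 1 (Smooth displacements).} Let $u,v$ be in $C_c^\infty(S)$ and let $b\in C_c^\infty(\Omega;\R^3)$. Define
\[
y_h=\pi_h+\eps\begin{pmatrix}u-x_3\nabla'v\\v/h\end{pmatrix}+2\eps h\int_0^{x_3}b(x',t)\,dt .
\]
Then $y_h=\pi_h$ on $\partial S\times I$ and $(u_h,v_h)\to(u,v)$ in $W^{1,2}$. The term of order $\eps/h$ in $F_h$ is skew-symmetric and independent of $x_3$, and the other terms of $F_h-\Id$ are $O(\eps)$ in $C^1$. Hence, uniformly on the slab,
\begin{equation}\label{smooth}
G_h\to G(u,v,b),\qquad|F_h-\Id|+|\nabla_hF_h|\le C\eps/h .
\end{equation}
For small $h$, the map $y_h\circ\pi_h^{-1}-\id$ is thus a contraction on the convex set $\R^2\times h\overline I$. Consequently, $y_h$ is a smooth bi-Lipschitz map with positive Jacobian, and $\Omega^{y_h}=y_h(\Omega)$.

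Set $m_h=(\zeta/J_h)\circ y_h^{-1}$. Then $q_h=(y_h,m_h)\in\Q_h$ and $z_h=\zeta$. By \eqref{smooth}, $K_h=\Omega$ for small $h$, so Lemma \ref{lin} gives $E_h^\el(q_h)\to\mathcal E(u,v,b)$. Also, $J_h\to1$, $\nabla_hJ_h\to0$ and $F_h^{-1}\to\Id$ uniformly. By the chain rule,
\[
E_h^\exc(q_h)=\int_\Omega\big|\nabla_h(\zeta/J_h)F_h^{-1}\big|^2J_h\to\int_S|\nabla'\zeta|^2 .
\]
Propositions \ref{mag} and \ref{stray} now apply and give $E_h^\mg(q_h)\to\frac12\int_S|\zeta^3|^2$.

\textbf{Step 2 (Density).} For general $(u,v)$, choose $b$ so that $G(u,v,b)-c_0\zeta\otimes\zeta$ is, at almost every point, the minimizer in \eqref{Qred} for its own $2\times2$ block. Then $b\in L^2(\Omega;\R^3)$, and $\mathcal E(u,v,b)=E_0^\el(q_0)$ by \eqref{E0el}. The functional $\mathcal E$ is continuous on $W_0^{1,2}\times W_0^{2,2}\times L^2$, where the triples of Step 1 are dense. Take such triples converging to $(u,v,b)$, indexed by $j$. Apply Step 1 to each of them, and let $j=j(h)$ tend to infinity slowly enough.
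\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{def}, \ref{mag} and \ref{lower} give (i), and Proposition \ref{rec} gives (ii).
\end{proof}

\subsection{Convergence of almost minimizers}\label{sec32}
Consider a horizontal force $f_h$, a vertical force $g_h$ and an external magnetic field $\mathbf h_h$. In the Hilbert space $H=L^2(S;\R^2)\times L^2(S)\times L^2(\R^3;\R^3)$, set
\[
\ell_h=(h^{-\beta/2}f_h,\;h^{-\beta/2-1}g_h,\;\mathbf h_h\circ\pi_h),\qquad\Lambda_h(q_h)=(u_h,v_h,\mu_h).
\]
Then the work of the loads considered in \cite{BK} is
\[
\frac1{h^\beta}\int_\Omega\big(f_h\cdot(y_h'-x')+g_hy_h^3\big)+\frac1h\int_{\Omega^{y_h}}\mathbf h_h\cdot m_h=\langle\ell_h,\Lambda_h(q_h)\rangle .
\]
For the limit model, let $\ell_0=(f_0,g_0,\chi_I\mathbf h_0)\in H$ and $\Lambda_0(q_0)=(u,v,\chi_\Omega\zeta)$. The total energy is $\F_h=E_h-\langle\ell_h,\Lambda_h\rangle$ for $h\ge0$.

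\begin{theorem}[Convergence of almost minimizers]\label{almost}
Let $\ell_h\wk\ell_0$ in $H$, and let $q_h\in\Q_h$ satisfy $\F_h(q_h)-\inf_{\Q_h}\F_h\to0$. Then a subsequence of $(q_h)$ converges to a minimizer of $\F_0$ on $\Q_0$.
\end{theorem}

We need two facts about $\Lambda_h$. By Proposition \ref{mag} and Rellich's theorem,
\begin{equation}\label{Lconv}
q_h\to q_0\ \text{ and }\ \sup_hE_h(q_h)<\infty\quad\Longrightarrow\quad\Lambda_h(q_h)\to\Lambda_0(q_0)\text{ in }H .
\end{equation}
By Lemma \ref{strain}, \eqref{pointwise} and \eqref{push}, we have $\|\Lambda_h\|\le C(1+E_h^{1/2}+\eps h^{-2}E_h)$ on all of $\Q_h$. Since $\eps/h^2\to0$, for each $M>0$ there are $C_M$ and $h_M>0$ such that
\begin{equation}\label{coercive}
E_h-\langle\ell,\Lambda_h\rangle\ge\tfrac12E_h-C_M\quad\text{on }\Q_h,\qquad\text{if }\|\ell\|\le M\text{ and }h\le h_M .
\end{equation}

\begin{proof}[Proof of Theorem \ref{almost}]
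Comparison with a recovery sequence and \eqref{Lconv} give $\limsup\F_h(q_h)\le\F_0(\widehat q_0)$ for every $\widehat q_0\in\Q_0$. So $E_h(q_h)$ is bounded, by \eqref{coercive}. By Theorem \ref{main}(i) and \eqref{Lconv}, a subsequence converges to some $q_0$ with $\F_0(q_0)\le\liminf\F_h(q_h)\le\inf_{\Q_0}\F_0$.
\end{proof}

\section{Quasistatic setting}\label{sec4}

\subsection{The quasistatic model}
Let the loads depend on time, with $\ell_h\to\ell_0$ in $W^{1,1}(0,T;H)$, and hence uniformly on $[0,T]$. For $h\ge0$, put
\[
\F_h(t,q)=E_h(q)-\langle\ell_h(t),\Lambda_h(q)\rangle,\qquad\D_h(q,\widehat q)=\|z-\widehat z\|_{L^1(\Omega)}\le2|\Omega|,
\]
where $z$ stands for $\zeta$ when $h=0$. We denote by $\Var(q;[0,t])$ the variation of a curve $q$ with respect to $\D_h$. A state $q$ is \emph{stable at time $t$} if $\F_h(t,q)\le\F_h(t,\widehat q)+\D_h(q,\widehat q)$ for all $\widehat q\in\Q_h$.

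A curve $q\colon[0,T]\to\Q_h$ is an \emph{energetic solution} \cite{MR} if $\partial_t\F_h(\cdot,q(\cdot))$ is integrable and, for every $t$, the state $q(t)$ is stable at time $t$ and
\[
\F_h(t,q(t))+\Var(q;[0,t])=\F_h(0,q(0))+\int_0^t\partial_t\F_h(s,q(s))\,ds .
\]
Given a partition $0=t^0<\dots<t^N=T$ and a tolerance $\alpha_h>0$, the \emph{approximate incremental minimization problem} asks for states $q_h^1,\dots,q_h^N$, starting from $q_h^0$, such that
\begin{equation}\label{aimp}
\F_h(t^i,q_h^i)+\D_h(q_h^{i-1},q_h^i)\le(t^i-t^{i-1})\alpha_h+\inf_{\Q_h}\big\{\F_h(t^i,\cdot)+\D_h(q_h^{i-1},\cdot)\big\}.
\end{equation}

\subsection{Evolutionary $\Gamma$-convergence}
The next statement contains both evolutionary theorems of \cite{BK}. We follow the scheme of \cite{MRS}. No measurable selection is needed, because the limit magnetization determines the limit displacements.

\begin{theorem}[Convergence of evolutions]
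Let $q_h^0\in\Q_h$ be stable at time $0$, with $q_h^0\to q_0^0\in\Q_0$ and $\F_h(0,q_h^0)\to\F_0(0,q_0^0)$. Let $q_h\colon[0,T]\to\Q_h$, with $q_h(0)=q_h^0$, be either
\begin{enumerate}
\item[(a)] energetic solutions, or
\item[(b)] right-continuous piecewise constant interpolants of solutions of \eqref{aimp}, where $\alpha_h$ and the mesh size tend to zero with $h$.
\end{enumerate}
Then there is a bounded measurable energetic solution $q_0=(u,v,\zeta)$ of the limit model, with $q_0(0)=q_0^0$, such that along a subsequence, for every $t$,
\[
q_h(t)\to q_0(t),\qquad\F_h(t,q_h(t))\to\F_0(t,q_0(t)),\qquad\Var(q_h;[0,t])\to\Var(q_0;[0,t]).
\]
Moreover, $\partial_t\F_h(\cdot,q_h)\to\partial_t\F_0(\cdot,q_0)$ in $L^1(0,T)$, $\zeta\in BV([0,T];L^1)$, and $\F_0(\cdot,q_0)\in BV([0,T])$.
\end{theorem}

\begin{proof}
In case (a), let $\tau_h(t)=t$ and $\alpha_h=0$. In case (b), let $\tau_h(t)$ be the last node not exceeding $t$. Put $\delta_h(t)=\Var(q_h;[0,t])$ and $P_h=-\langle\dot\ell_h,\Lambda_h(q_h)\rangle$. In both cases,
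\begin{align}
\F_h(\tau_h(t),q_h(t))&\le\F_h(\tau_h(t),\widehat q)+\D_h(q_h(t),\widehat q)+T\alpha_h\qquad\text{for all }\widehat q\in\Q_h,\label{S}\\
\F_h(\tau_h(t),q_h(t))+\delta_h(t)&\le\F_h(0,q_h^0)+\int_0^{\tau_h(t)}P_h+T\alpha_h.\label{E}
\end{align}
In case (b), the first inequality follows from \eqref{aimp}, the triangle inequality and the stability of $q_h^0$. The second follows by testing \eqref{aimp} with $q_h^{i-1}$ and summing.

\textbf{Step 1 (Compactness).} Test \eqref{S} with a fixed recovery sequence and use \eqref{coercive}. For small $h$, this bounds $E_h(q_h(t))$, and hence $\Lambda_h(q_h(t))$, uniformly in $t$. Then \eqref{E} bounds $\delta_h(T)$.

By Helly's theorem, a subsequence of $(\delta_h)$ converges pointwise to a nondecreasing function $\delta$. By Theorem \ref{main}(i) and a diagonal argument, we may assume that $z_h(t)$ converges in $L^1$ on a countable dense set of times containing the jumps of $\delta$. Since $\|z_h(t)-z_h(s)\|_{L^1}\le|\delta_h(t)-\delta_h(s)|$, the sequence $z_h(t)$ is Cauchy at every other time too. The limit $\zeta$ satisfies $\|\zeta(t)-\zeta(s)\|_{L^1}\le|\delta(t)-\delta(s)|$.

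\textbf{Step 2 (Stability).} Fix $t$, and let $(u,v,\zeta(t))$ be a limit point of $(q_h(t))$. Test \eqref{S} with arbitrary recovery sequences. Theorem \ref{main} and \eqref{Lconv} show that this limit point is stable at time $t$. In particular, $(u,v)$ minimizes $\F_0(t,(\cdot,\cdot,\zeta(t)))$.

By the Korn and Poincar\'e inequalities, this quadratic problem has exactly one solution, and the solution depends continuously on $\zeta(t)'\otimes\zeta(t)'\in L^2$ and $\ell_0(t)$. Therefore $q_h(t)\to q_0(t)=(u(t),v(t),\zeta(t))$ with no further extraction, and $q_0(0)=q_0^0$. The curve $q_0$ is bounded because $E_0(q_0(t))\le C$. Where $\delta$ is continuous, $q_0$ is weakly continuous and $\Lambda_0(q_0)$ is continuous. In particular, $q_0$ is measurable.

Now test \eqref{S} with a recovery sequence for $q_0(t)$ itself. The dissipation tends to zero, and together with the lower bound we get $\F_h(\tau_h(t),q_h(t))\to\F_0(t,q_0(t))$. The same holds with $t$ in place of $\tau_h(t)$, since $\ell_h(\tau_h(t))-\ell_h(t)\to0$.

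\textbf{Step 3 (Energy balance).} Let $P_0=-\langle\dot\ell_0,\Lambda_0(q_0)\rangle$. By \eqref{Lconv}, $P_h\to P_0$ a.e.\ along a subsequence. Since $|P_h|\le C\|\dot\ell_h\|$, the convergence holds in $L^1(0,T)$. Thus \eqref{E} yields
\begin{equation}\label{upper}
\F_0(t,q_0(t))+\Var(q_0;[0,t])\le\F_0(t,q_0(t))+\delta(t)\le\F_0(0,q_0^0)+\int_0^tP_0 .
\end{equation}
Conversely, let $0=s_0<\dots<s_n=t$. Test the stability of $q_0(s_{j-1})$ with $q_0(s_j)$ and sum over $j$:
\[
\F_0(t,q_0(t))+\Var(q_0;[0,t])\ge\F_0(0,q_0^0)-\sum_{j=1}^n\int_{s_{j-1}}^{s_j}\langle\dot\ell_0(s),\Lambda_0(q_0(s_j))\rangle\,ds .
\]
The map $\Lambda_0(q_0)$ is bounded, and continuous outside a countable set. As the mesh size vanishes, the right-hand side therefore tends to that of \eqref{upper}. Equality holds throughout \eqref{upper}. This gives the energy balance, the identity $\delta(t)=\Var(q_0;[0,t])$, and the bounded variation of $\F_0(\cdot,q_0)$.
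\end{proof}

\end{document}
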